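\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\xS}{\mathcal{S}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\cons}{\mathbin{:}}
\newcommand{\enc}[1]{{\ulcorner #1 \urcorner}}
\newcommand{\at}[1]{\langle #1 \rangle}

\title{A Simpler Proof that Linear Termination over $\NN$\\ is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
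Mitterwallner, Middeldorp and Thiemann proved that no algorithm decides
whether a polynomially terminating single-rule rewrite system has a
termination proof by a linear interpretation in the natural numbers. Their
rule first forces a binary symbol to act as addition and then uses this
symbol to compare two polynomials. We show that the first step can be
dropped. Our rule has one variable, and a single chain of inequalities
handles every linear interpretation. We also give one short rule that
settles polynomial termination over the naturals, the rationals and the
reals together.
\end{abstract}

\section{Introduction}

Mitterwallner and Middeldorp~\cite{MM22} established that polynomial
termination over $\NN$ is an undecidable property of finite term rewrite
systems (TRSs). Together with Thiemann~\cite{MMT23} they then proved the
same for \emph{linear} termination, even if the input is a single rule that
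is known to be polynomially terminating. That paper also treats polynomial
termination over $\QQ$ and $\RR$, using eight rules. Its conference
version~\cite{MMT24} and the accompanying Isabelle
formalization~\cite{TMM24} keep the construction for the linear case and
obtain single rules for the non-linear cases.

In the linear case these proofs encode a sum by a binary symbol. An
interpretation is free to make this symbol a weighted sum, so their rule
carries two additional variables, in two additional arguments, from which
one first deduces that both weights are~$1$. We leave the weights
unconstrained. We write both sides of an inequality $P \geqslant Q$ as lists
of monomials, and let the list for $Q$ start where the list for $P$ ends.
Later entries of a list never weigh less than earlier ones, so the weights
can only work in favour of $Q$. This removes the additional variables and
the step that determines the shape of the interpretation.
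Section~\ref{sec:linear} contains the resulting proof.
Section~\ref{sec:poly}, which is not needed for the linear case, treats
polynomial termination over $\NN$, $\QQ$ and $\RR$ by one rule with two
variables. The rules in~\cite{TMM24} have seven variables for $\NN$ and nine
for $\QQ$ and $\RR$.

Several ideas are taken from~\cite{MMT23}: the reduction to an inequality
$P \geqslant Q$, the representation of indeterminates by unary symbols whose
coefficients or degrees supply their values, and the use of two constants
$\m{o}$ and $\m{z}$ below the root to obtain a strict decrease and
polynomial termination. Restricting an interpretation by comparing degrees,
as we do in Section~\ref{sec:poly}, is a technique found in~\cite{NM14}.
Our contributions are the shifted list and the rule of
Definition~\ref{def:S}.

The only result we use without proof is the unsolvability of Hilbert's
tenth problem~\cite{M70,D73}: \emph{it is undecidable whether a given
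$R \in \ZZ[v_1,\dots,v_n]$ has a zero in $\NN_+^n$}, where $\NN_+$ denotes
the positive integers. (This follows from the version for $\ZZ$ by writing
each unknown as a difference of two new ones.) Any proof has to rely on this
result or reprove it, because linear termination amounts to the solvability
of finitely many polynomial inequalities in the coefficients of the
interpretation.

\begin{lemma}\label{lem:H10}
No algorithm solves the problem
\begin{center}
\begin{tabular}{ll}
instance: & non-zero polynomials $P, Q \in \NN[v_1,\dots,v_n]$ \\
question: & is there a $d \in \NN_+^n$ with $P(d) \geqslant Q(d)$?
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Given $R$, write $R^2 = Q - P$ by separating the positive and negative
coefficients, and add $1$ to both $P$ and $Q$. Then $P(d) \geqslant Q(d)$
holds exactly when $R(d) = 0$.
\end{proof}

\section{Linear Termination over $\NN$}
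\label{sec:linear}

A \emph{polynomial interpretation over $\NN$} assigns to each $k$-ary symbol
$f$ an integer polynomial $f_\NN$ that maps $\NN^k$ to $\NN$ and is strictly
increasing in every argument. We write $[t]$ for the resulting polynomial of
a term $t$. A rule $\ell \to r$ is \emph{oriented} if $[\ell] > [r]$ for all
values of the variables in $\NN$. The interpretation is \emph{linear} if
every $f_\NN$ has the form $f_0 + f_1x_1 + \dots + f_kx_k$, in which case
$f_0 \in \NN$ and $f_1,\dots,f_k \in \NN_+$. A TRS is \emph{polynomially}
(\emph{linearly}) \emph{terminating} if some polynomial (linear)
interpretation orients all its rules.

Fix an instance of Lemma~\ref{lem:H10} and write
\[
P = M_1 + \dots + M_p \qquad\qquad Q = N_1 + \dots + N_q
\]
where $p, q \geqslant 1$ and the summands are monomials with coefficient
$1$, repeated as often as necessary. We use constants $\m{z}$ and $\m{o}$,
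unary symbols $\m{v}_1,\dots,\m{v}_n$, a binary symbol $\m{f}$, and a binary
list constructor ``$\cons$'', which is written infix and associates to the
right.

\begin{definition}
For a monomial $M = v_{i_1} \cdots v_{i_m}$ let
$M\at{x} = \m{v}_{i_1}(\cdots \m{v}_{i_m}(x) \cdots)$, so that
$1\at{x} = x$. Put
\[
\enc{P} = M_1\at{x} \cons \cdots \cons M_p\at{x} \cons \m{z}
\qquad\qquad
\enc{Q} = N_1\at{x} \cons \cdots \cons N_q\at{x} \cons \m{z}
\]
The only rule $\ell \to r$ of the TRS $\xR$ is
\[
\m{f}(\enc{P},\,\m{o}) \;\to\;
\m{f}(\,\underbrace{\m{z} \cons \cdots \cons \m{z}}_{p}
\cons \enc{Q},\,\m{z})
\]
\end{definition}

\begin{example}
For $P = 1 + v$ and $Q = v + 1 + 1$ the rule is
\[
\m{f}(x \cons \m{v}(x) \cons \m{z},\,\m{o}) \;\to\;
\m{f}(\m{z} \cons \m{z} \cons \m{v}(x) \cons x \cons x \cons \m{z},\,\m{z})
\]
The two leading entries $\m{z}$ matter. Although $P < Q$ everywhere,
interpreting $x \cons y$ as $x + 2y$, $\m{v}(x)$ as $5x$ and $\m{z}$ as $0$
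gives both $\enc{P}$ and $\enc{Q}$ the value $11x$.
\end{example}

\begin{theorem}\label{thm:linear}
The TRS $\xR$ is linearly terminating if and only if $P(d) \geqslant Q(d)$
for some $d \in \NN_+^n$.
\end{theorem}

\begin{proof}
If $P(d) \geqslant Q(d)$, interpret $\m{f}$ and ``$\cons$'' as addition,
$\m{v}_i$ as multiplication by $d_i$, $\m{z}$ as $0$ and $\m{o}$ as $1$.
Then $[\ell] = P(d)\,x + 1 > Q(d)\,x = [r]$.

Conversely, let a linear interpretation orient the rule. Up to additive
constants, it interprets $\m{v}_i(x)$ as $d_i x$, $x \cons y$ as $ax + by$
and $\m{f}(x,y)$ as $cx + c'y$, with all coefficients in $\NN_+$. The
coefficient of $x$ in $[M\at{x}]$ is $M(d)$, and the $i$-th entry of a list
has weight $ab^{i-1}$. The coefficient of $x$ in $[\ell]$ is at least that
in $[r]$. Dividing both by $ca$ gives the middle inequality in
\begin{equation}\label{eq:chain}
b^p P(d)
\;\geqslant\; \sum_{i=1}^{p} b^{i-1} M_i(d)
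\;\geqslant\; \sum_{j=1}^{q} b^{p+j-1} N_j(d)
\;\geqslant\; b^p Q(d)
\end{equation}
and the outer two hold because $b \geqslant 1$. Hence
$P(d) \geqslant Q(d)$.
\end{proof}

One non-linear summand suffices to orient the rule for all $P$ and $Q$.

\begin{lemma}\label{lem:PT}
For every instance, $\xR$ is polynomially terminating over $\NN$.
\end{lemma}

\begin{proof}
Take the first interpretation above with $d = (1,\dots,1)$, but let
$\m{f}_\NN(x,y) = x + y + qxy$. Then $[\ell] = (q+1)px + 1 > qx = [r]$.
\end{proof}

Since $\xR$ is computable from $P$ and $Q$, Lemma~\ref{lem:H10},
Theorem~\ref{thm:linear} and Lemma~\ref{lem:PT} yield the main result
of~\cite{MMT23}.

\begin{corollary}
No algorithm decides whether a given polynomially terminating single-rule
TRS is linearly terminating. \qed
\end{corollary}

\begin{remark}
As no variables are spent on constraining the interpretation, the argument
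also shows that linear termination is undecidable for a single
\emph{ground} rule. Take a new unary symbol $\m{s}$, put
\[
T(x,y) = M_1\at{x} \cons \cdots \cons M_p\at{x} \cons
N_1\at{y} \cons \cdots \cons N_q\at{y} \cons \m{z}
\]
and consider $T(\m{s}(\m{z}),\m{z}) \to T(\m{z},\m{s}(\m{z}))$. Under a
linear interpretation the two sides differ by
$a\,(\Sigma_1 - \Sigma_2)\,([\m{s}(\m{z})] - [\m{z}])$, where $\Sigma_1$ and
$\Sigma_2$ are the two sums in~\eqref{eq:chain}. The last factor is
non-negative, so orienting the rule requires $\Sigma_1 > \Sigma_2$ and hence
$P(d) > Q(d)$. Conversely, if $P(d) > Q(d)$, the first interpretation above
orients the rule once we add $\m{s}_\NN(x) = x + 1$. Now replace $P$ by
$P + 1$ and apply Lemma~\ref{lem:H10}.
\end{remark}

\section{Polynomial Termination over $\NN$, $\QQ$ and $\RR$}
\label{sec:poly}

We follow the definitions of~\cite{NM14}. An interpretation over
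$\DD \in \{\QQ,\RR\}$ consists of a positive $\delta \in \DD$ and, for each
$k$-ary symbol $f$, a polynomial $f_\DD$ with coefficients in $\DD$ that
maps $\DD_{\geqslant 0}^k$ to $\DD_{\geqslant 0}$. It must be
\emph{monotone}: raising one argument by at least $\delta$ raises the value
by at least $\delta$. A rule is oriented if $[\ell] \geqslant [r] + \delta$
for all values of the variables in $\DD_{\geqslant 0}$. Interpretations over
$\NN$ satisfy the same conditions with $\delta = 1$, so from now on
$\DD \in \{\NN,\QQ,\RR\}$. Negative coefficients are allowed throughout. All
constant polynomials, including $0$, have degree $0$. By monotonicity,
$f_\DD$ has positive degree in each of its arguments.

\begin{lemma}\label{lem:lower}
On $\DD_{\geqslant 0}^k$ we have
$f_\DD(x_1,\dots,x_k) \geqslant x_1 + \dots + x_k - k\delta$.
\end{lemma}

\begin{proof}
Lower each argument in steps of $\delta$ until it lies in $[0,\delta)$.
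Every step lowers the value by at least $\delta$, and the final value is
non-negative.
\end{proof}

As in~\cite{MMT23}, the values of the indeterminates are now read off from
degrees. Let $d_i \in \NN_+$ be the degree of $[\m{v}_i(x)]$, and let
$A(u,w)$ be the polynomial that interprets $u \cons w$.

\begin{lemma}\label{lem:degree}
Suppose $A(u,w) = euw + au + bw + a_0$ with $e \neq 0$. Then
$\deg[s \cons t] = \deg[s] + \deg[t]$ for all terms $s$ and $t$ that contain
no variable other than $x$. Moreover, $\deg[\enc{P}] = P(d)$ and
$\deg[\enc{Q}] = Q(d)$.
\end{lemma}

\begin{proof}
If neither $[s]$ nor $[t]$ is constant, the summand $e[s][t]$ determines the
degree. If one of them is constant, then by monotonicity $A$ becomes a
polynomial of degree exactly $1$ in the other argument, and so preserves its
degree. The second claim follows because degrees multiply under composition,
which gives $\deg[M\at{x}] = M(d)$.
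\end{proof}

\begin{definition}\label{def:S}
Let $\m{g}$ be a new binary symbol. The only rule
$\ell \to \m{g}(r_1,r_2)$ of the TRS $\xS$ is
\[
y \cons x \cons \m{o} \cons \enc{P} \;\to\;
\m{g}\bigl(x \cons y,\; (y \cons x) \cons \enc{Q}\bigr)
\]
\end{definition}

Growth in $y$ will give $A$ the form required by Lemma~\ref{lem:degree}.
Growth in $x$ will then compare $P$ with $Q$.

\begin{theorem}\label{thm:poly}
Let $\DD \in \{\NN,\QQ,\RR\}$. The TRS $\xS$ is polynomially terminating
over $\DD$ if and only if $P(d) \geqslant Q(d)$ for some $d \in \NN_+^n$.
\end{theorem}

\begin{proof}
If $P(d) \geqslant Q(d)$, take $\delta = 1$, interpret $\m{g}$ as addition,
$\m{z}$ as $0$ and $\m{o}$ as $1$, and let
\[
A(u,w) = (u+1)(w+1) - 1 \qquad\qquad [\m{v}_i(x)] = (x+1)^{d_i} - 1
\]
These polynomials have coefficients in $\NN$, and each argument has a
non-zero linear coefficient, so they are monotone. On values shifted by $1$,
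the list constructor multiplies and $\m{v}_i$ takes $d_i$-th powers. With
$X = x + 1 \geqslant 1$ and $Y = y + 1 \geqslant 1$ we get
\[
[\ell] \;=\; 2X^{1+P(d)}Y - 1
\;\geqslant\; XY + X^{1+Q(d)}Y - 1 \;=\; [\m{g}(r_1,r_2)] + 1
\]

Conversely, let an interpretation over $\DD$ orient the rule.
Lemma~\ref{lem:lower}, applied to $\m{g}$, gives
\begin{equation}\label{eq:split}
[\ell] + \delta \;\geqslant\; [r_1] + [r_2]
\end{equation}
Both summands on the right are non-negative. So if one variable is fixed,
neither summand has a larger degree than $[\ell]$ in the other variable.

Let $\alpha, \beta \geqslant 1$ be the degrees of $A$ in its first and
second argument. A non-zero univariate polynomial has finitely many roots,
so for all sufficiently large $c$ the polynomial $A(y,c)$ has degree
$\alpha$ and $A(c,y)$ has degree $\beta$. By repeated use of
Lemma~\ref{lem:lower}, $[\enc{Q}]$ tends to infinity with $x$. Fix
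$x \in \NN$ such that both $x$ and $[\enc{Q}]$ are sufficiently large in
this sense. As polynomials in $y$, we then have
\[
\deg[\ell] \leqslant \alpha \qquad\qquad
\deg[r_1] = \beta \qquad\qquad
\deg[r_2] = \alpha^2
\]
Hence $\alpha = \beta = 1$, that is, $A(u,w) = euw + au + bw + a_0$.
If $e = 0$, then $a, b \geqslant 1$ by monotonicity, while the coefficients
of $y$ in~\eqref{eq:split} give $a \geqslant b + a^2$. This is impossible,
so $e \neq 0$.

Finally, let $x$ vary and substitute $\m{z}$ for $y$.
From~\eqref{eq:split} and Lemma~\ref{lem:degree} we obtain
$1 + P(d) = \deg[\ell] \geqslant \deg[r_2] = 1 + Q(d)$.
\end{proof}

Together with Lemma~\ref{lem:H10}, this recovers the remaining result
of~\cite{MMT23}, in the single-rule form of~\cite{MMT24,TMM24}.

\begin{corollary}
For each $\DD \in \{\NN,\QQ,\RR\}$, no algorithm decides whether a given
single-rule TRS is polynomially terminating over $\DD$. \qed
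\end{corollary}

\begin{thebibliography}{9}

\bibitem{D73}
M.~Davis.
Hilbert's tenth problem is unsolvable.
\emph{The American Mathematical Monthly}, 80(3):233--269, 1973.

\bibitem{M70}
Yu.~V.~Matiyasevich.
Enumerable sets are Diophantine (in Russian).
\emph{Doklady Akademii Nauk SSSR}, 191:279--282, 1970.

\bibitem{MM22}
F.~Mitterwallner and A.~Middeldorp.
Polynomial termination over $\NN$ is undecidable.
In \emph{Proc.\ 7th FSCD}, volume 228 of \emph{LIPIcs}, pages 27:1--27:17,
2022.

\bibitem{MMT23}
F.~Mitterwallner, A.~Middeldorp, and R.~Thiemann.
Linear termination over $\NN$ is undecidable.
arXiv:2307.14805, 2023.

\bibitem{MMT24}
F.~Mitterwallner, A.~Middeldorp, and R.~Thiemann.
Linear termination is undecidable.
In \emph{Proc.\ 39th LICS}, pages 57:1--57:12. ACM, 2024.

\bibitem{NM14}
F.~Neurauter and A.~Middeldorp.
Polynomial interpretations over the natural, rational and real numbers
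revisited.
\emph{Logical Methods in Computer Science}, 10(3:22):1--28, 2014.

\bibitem{TMM24}
R.~Thiemann, F.~Mitterwallner, and A.~Middeldorp.
Undecidability results on orienting single rewrite rules.
\emph{Archive of Formal Proofs}, April 2024.

\end{thebibliography}

\end{document}
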